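\documentclass[conference]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Stwo}{\Sigma_2^{\mathrm P}}
\newcommand{\Sthree}{\Sigma_3^{\mathrm P}}
\newcommand{\fr}[1]{\langle #1\rangle}
\newcommand{\dbf}{\mathit{dbf}}
\newcommand{\slk}{\mathit{sl}}

\begin{document}

\title{The Exact Complexity of Partitioned Real-Time Scheduling under Dynamic and Fixed Priorities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Partitioned scheduling binds every recurrent task to one processor. Deciding whether a safe binding exists is NP-hard, but the exact complexity has been unknown for several standard task models. In 2021, Ekberg and Baruah \cite{EB21} placed the problem in the polynomial hierarchy, and proved it $\Stwo$-complete for EDF when tasks have release offsets. For fixed priorities, a gap between the second and third levels remained. In this paper, we prove that partitioned fixed-priority scheduling is $\Sthree$-complete, both for implicit-deadline periodic tasks with offsets and for sporadic tasks whose deadlines exceed their periods by an arbitrarily small fraction. We also prove that partitioned EDF is $\Stwo$-complete for constrained-deadline sporadic tasks, even with unit execution times. All results hold on any fixed number $m\ge2$ of identical processors.
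\end{abstract}

\section{Introduction}

A real-time system consists of finitely many tasks, each releasing an unending sequence of jobs with deadlines. A common multiprocessor design is \emph{partitioned}: every task is bound to one processor, which runs either earliest-deadline-first (EDF) or fixed-priority (FP) scheduling. The designer then faces a question that goes back to Dhall and Liu \cite{DL78}: is there a binding under which no deadline is ever missed?

This question is hard for two separate reasons. Choosing the binding contains bin packing, so it is NP-hard even when deadlines equal periods \cite{LW82}. Checking a single processor is hard too. For sporadic tasks, the check is coNP-complete under EDF \cite{ER10,EY15a} and NP-hard under fixed priorities \cite{EY17}.

Much of the literature therefore gives up exactness, using greedy algorithms with speedup guarantees \cite{BF05,CC11,HZGL18} or integer programs that approximate the demand of the tasks \cite{BBBM19}. Which exact methods can exist depends on the level of the problem in the polynomial hierarchy \cite{Sto76,Wra76}. Unless the hierarchy collapses, a $\Stwo$-complete problem cannot be solved by a polynomial-time algorithm that calls an integer programming solver. A $\Sthree$-complete problem cannot be solved even by one that calls a $\Stwo$ oracle.

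Ekberg and Baruah \cite{EB21} studied these levels systematically in 2021. They proved that partitioned EDF is $\Stwo$-complete for periodic tasks with offsets and constrained or arbitrary deadlines. For several fixed-priority variants, they obtained $\Stwo$-hardness against an upper bound of $\Sthree$. Harbourne et al.\ \cite{H26} report this gap as still open in October 2026. For sporadic tasks under EDF, the best bounds known to us are NP-hardness, coNP-hardness and membership in $\Stwo$. The closest result there is that selecting a feasible subset of sufficient value for one processor is $\Stwo$-complete \cite{H26}.

Two obstacles stand in the way of matching lower bounds. First, identical processors and tasks without values give no direct means of controlling where a task goes. Second, the third level requires a single processor to evaluate a statement with two quantifiers: \emph{every} job must have \emph{some} instant by which it is complete.

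This paper overcomes both obstacles and completes Table~\ref{tab}. It makes three contributions.
\begin{enumerate}
\item Partitioned EDF is $\Stwo$-complete for constrained-deadline sporadic tasks. This holds with unit execution times and unary parameters (Theorem~\ref{th:edf}), and also with binary parameters and arbitrarily small total utilization (Theorem~\ref{th:edfu}).
\item Partitioned FP is $\Sthree$-complete for sporadic tasks whose deadlines are at most $1+\nu$ times their periods, for every fixed $\nu>0$ (Theorem~\ref{th:spor}). For $\nu=0$ the problem is in NP, so the complexity jumps by two levels. The main tool is a pair of tasks whose interference evaluates a signed Boolean monomial (Lemma~\ref{lem:probe}).
\item Partitioned FP is $\Sthree$-complete for periodic tasks with offsets. This holds with implicit deadlines, and also with constrained deadlines and arbitrarily small total utilization (Theorem~\ref{th:off}).
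\end{enumerate}

\begin{table}[t]
\caption{The class for which partitioning on $m\ge2$ identical processors is complete. Starred entries are proved in this paper.}
\label{tab}
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ll|ccc}
 & Deadlines: & implicit & constrained & arbitrary\\ \hline
EDF & sporadic & NP & $\Stwo$ $\star$ & $\Stwo$ $\star$\\
EDF & with offsets & NP & $\Stwo$ \cite{EB21} & $\Stwo$ \cite{EB21}\\
FP & sporadic & NP & NP & $\Sthree$ $\star$\\
FP & with offsets & $\Sthree$ $\star$ & $\Sthree$ $\star$ & $\Sthree$ $\star$
\end{tabular}
\end{table}

Several ingredients come from earlier work. Encoding by the Chinese remainder theorem (CRT) goes back to \cite{LW82,BRH90}. Representing a residue class by one early deadline among otherwise late ones is due to Ekberg and Yi \cite{EY15a}, and is also used in \cite{H26}. Unit tasks with consecutive deadlines, which we use to force tasks apart, appear as a normal form in the speedup analysis of Han et al.\ \cite{HZGL18}. Reading fixed-priority interference as a sum of fractional parts is due to Eisenbrand and Rothvo{\ss} \cite{ER08}. Boosting tasks and their time-reversed use under fixed priorities come from \cite{EY15b,EY17}.

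Section~\ref{sec:pre} fixes the model and recalls the tools. Section~\ref{sec:edf} treats EDF. Section~\ref{sec:probe} encodes quantified formulas by interference, and Sections~\ref{sec:spor} and~\ref{sec:off} apply the encoding to the two fixed-priority problems. Section~\ref{sec:con} lists what remains open.

\section{System Model and Preliminaries}\label{sec:pre}

A task $\tau_i=(e_i,d_i,p_i)$ has execution time $e_i$, relative deadline $d_i$ and period $p_i$. A \emph{sporadic} task releases jobs at least $p_i$ apart. A \emph{periodic} task with offset $o_i\ge0$ releases them at times $o_i,o_i+p_i,\dots$. Deadlines are \emph{implicit} if $d_i=p_i$, \emph{constrained} if $d_i\le p_i$, and \emph{arbitrary} if unrestricted. The utilization of a task set is $U(\tau)=\sum_i e_i/p_i$. Scheduling is preemptive, and the jobs of one task run in release order.

Parameters are integers written in binary. Our constructions use rationals, which are multiplied by a common denominator at the end. We write $\fr{x}=x-\lfloor x\rfloor$.

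The \emph{partitioning problem} asks whether $\tau$ can be split into $m$ parts, each meeting all deadlines on a unit-speed processor. Under FP, the priorities may be chosen freely, or be prescribed as rate-monotonic (shorter period first) or deadline-monotonic. Our results hold for all three versions. In our instances the two prescribed orders coincide.

We use three classical facts about one processor. First, sporadic tasks meet all deadlines under EDF if and only if, for all $t>0$,
\begin{equation}\label{eq:dbf}
\dbf(\tau,t):=\sum_i\max\Big\{0,\Big\lfloor\frac{t-d_i}{p_i}\Big\rfloor+1\Big\}e_i\le t
\end{equation}
\cite{BMR90}. If deadlines are constrained and $P$ is a common multiple of the periods, then
\begin{equation}\label{eq:per}
\dbf(\tau,t+P)=\dbf(\tau,t)+U(\tau)P\qquad(t\ge0).
\end{equation}

Second, let $hp(i)$ be the set of tasks of higher priority than a sporadic task $\tau_i$. Then $\tau_i$ meets all deadlines if and only if, for every integer $q\ge1$, some $t\in(0,(q-1)p_i+d_i]$ satisfies
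\begin{equation}\label{eq:fp}
qe_i+\sum_{j\in hp(i)}\lceil t/p_j\rceil e_j\le t
\end{equation}
\cite{Leh90}. The test is often stated only for the jobs of the first busy period. It is necessary for all $q$, because the completion time of job $q$ under simultaneous periodic release satisfies (\ref{eq:fp}). Both tests are also exact for periodic tasks with zero offsets.

Third, implicit-deadline tasks of utilization at most $\ln2$ meet all deadlines under rate-monotonic priorities, whatever their offsets \cite{LL73}.

The NP entries of Table~\ref{tab} are standard. EDF with implicit deadlines only needs $U\le1$, FP with constrained deadlines only needs $q=1$ in (\ref{eq:fp}), and equal periods give the number partitioning problem. The other upper bounds follow from the next lemma (see also \cite{EB21}).

\begin{lemma}\label{lem:upper}
In all these models, the partitioning problem is in $\Stwo$ under EDF and in $\Sthree$ under FP.
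\end{lemma}
\begin{IEEEproof}
Guess the partition and, if needed, the priorities. Uniprocessor EDF schedulability is in coNP \cite{BMR90,BRH90}. For FP it suffices to show that unschedulability of periodic tasks on one processor is in $\Stwo$. Assume $U\le1$, and let $P$ be the least common multiple of the periods.

Take a job $J$ with release time $a$ and deadline $a+d$. Call $J$ and the jobs that take precedence over it \emph{relevant}. We claim that $J$ misses its deadline if and only if there is an integer $a'\in(a-P,a]$, $a'\ge0$, with the following property. For all integers $t\in(a,a+d]$, the relevant work released in $[a',t)$ exceeds $t-a'$.

If $J$ completes at $t\le a+d$, this $t$ violates the property for every $a'$. If $J$ misses, let $a'\le a$ be the last instant at which all relevant jobs released earlier are complete. Relevant jobs run throughout $[a',a+d]$, which gives the property. Also $a<a'+P$, because at most $P$ units of work are released in $[a',a'+P)$.

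Subtracting multiples of $P$ from $a$ and $a'$, we may assume $a'<\max_i o_i+P$. So $a$, $a'$ and $t$ have polynomially many bits.
\end{IEEEproof}

We also need a version of the boosting tasks of \cite{EY15b}. Their utilization is small, but their demand is tight at exponentially many points. For integers $b\ge2$ and $L\ge0$, put
\begin{align*}
B_L&=\{((b-1)^i,\,b^i,\,b^{i+1}):0\le i<L\},\\
\slk_L(t)&=t-\dbf(B_L,t).
\end{align*}
For $0\le k<2^L$, let $\hat k$ be the integer whose base-$b$ digits are the binary digits of $k$. Then $k\le\hat k<b^L$, and $\hat k\equiv k$ modulo every divisor of $b-2$.

\begin{lemma}\label{lem:boost}
We have $U(B_L)\le L/b$, $\slk_L(t)\ge\fr{t}$ for all $t\ge0$, and $\slk_L(\hat k)=0$ for $0\le k<2^L$.
\end{lemma}
\begin{IEEEproof}
Summing a geometric series gives $U(B_L)=1-(1-1/b)^L\le L/b$. By (\ref{eq:per}),
\[
\slk_L(t+b^L)=\slk_L(t)+(b-1)^L,
\]
so only $t<b^L$ needs to be considered. The case $L=0$ is trivial. Write $t<b^{L+1}$ as $jb^L+r$, with an integer $0\le j<b$ and $0\le r<b^L$. The last task of $B_{L+1}$ adds $(b-1)^L$ to the demand exactly when $j\ge1$. Hence
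\[
\slk_{L+1}(t)=\slk_L(r)+\max\{j-1,0\}(b-1)^L,
\]
and both claims follow by induction.
\end{IEEEproof}

\section{Exact Complexity for the EDF Case}\label{sec:edf}

This section proves Theorems~\ref{th:edf} and~\ref{th:edfu}. We reduce from the following $\Stwo$-complete problem \cite{Sto76,Wra76}. Given a 3-CNF formula $\varphi(y,z)$ with $h\ge1$ clauses, is there $y\in\{0,1\}^n$, $n\ge1$, such that $\varphi(y,\cdot)$ is unsatisfiable?

The idea is to cut time into frames that both processors must fill exactly. One frame then forces the partition to encode an assignment $y$, and other frames try every $z$. Lemmas~\ref{lem:sound} and~\ref{lem:compl} prove the two directions.

Introduce \emph{flags} $o$, $c_i^0,c_i^1$ for $1\le i\le n$, and $z_j$ for each variable of $z$. Give the flags distinct primes $\pi_v$, as small as possible. A flag $v$ is \emph{set} in frame $x\in\{0,1,\dots\}$ if $\pi_v\mid x$. By the CRT, every pattern of flags occurs in some frame.

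In a given frame, the literal $z_j$ is \emph{supported} if its flag is set, and $\neg z_j$ if it is not. The literal $y_i$ is supported if $c_i^0$ is not set, and $\neg y_i$ if $c_i^1$ is not set. A clause \emph{fires} if $o$ is not set or one of its literals is supported. Whether it fires depends only on $x$ modulo a product of at most four primes.

Let $\Lambda=h+2n+1$. For $0\le a<Q$ and $1\le j\le\Lambda$, consider the task
\[
(1,\ a\Lambda+j,\ Q\Lambda).
\]
Its deadline is constrained. Its demand rises by one at time $x\Lambda+j$ for every frame $x\equiv a\pmod Q$. We say that it is \emph{due at position $j$} in these frames. A \emph{row} of modulus $Q$ consists of a pair of such tasks for every residue $a$. The task set $\tau$ has the following $\Lambda$ rows.
\begin{enumerate}
\item Each clause has a row whose modulus is the product of primes just described. Both tasks of a pair have position $h$ if the clause fires for that residue, and position $\Lambda$ otherwise.
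\item Each flag $v\in\{o,c_i^0,c_i^1\}$ has a row of modulus $\pi_v$. One task of residue $0$ is the \emph{marker} of $v$. Its position is $h+i$ for $c_i^0$ and $c_i^1$, and $h+n$ for $o$. All other tasks of the row have position $\Lambda$.
\end{enumerate}
The number of tasks and all parameters are polynomially bounded. Exactly $2\Lambda$ tasks are due in every frame, so $U(\tau)=2$ and $\dbf(\tau,x\Lambda)=2x\Lambda$.

\begin{lemma}\label{lem:sound}
If $\tau$ has a schedulable partition on two processors, then $\varphi(y,\cdot)$ is unsatisfiable for some $y$.
\end{lemma}
\begin{IEEEproof}
By (\ref{eq:dbf}), each processor has demand exactly $x\Lambda$ at time $x\Lambda$. Hence, in every frame, each processor has at most $j$ tasks due in positions $1,\dots,j$.

Take a frame in which $o$ is not set and all flags $c_i^0,c_i^1$ are set. Every clause fires. For $0\le i\le n$, exactly $2(h+i)$ tasks are due up to position $h+i$, so each processor has exactly $h+i$ of them. The markers of $c_i^0$ and $c_i^1$ are therefore on different processors. Let processor~1 hold the marker of $o$, and define $y_i$ so that it also holds the marker of $c_i^{y_i}$.

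Suppose that some $z$ satisfies $\varphi(y,z)$. Take a frame in which the set flags are exactly $o$, the flags $c_i^{y_i}$, and the true variables of $z$. All true literals are supported, so every clause fires. Thus $2h$ tasks are due at position $h$, and processor~1 has exactly $h$ of them. It also has $n+1$ markers due up to position $h+n$, a contradiction.
\end{IEEEproof}

\begin{lemma}\label{lem:compl}
If $\varphi(y,\cdot)$ is unsatisfiable for some $y$, then $\tau$ has a schedulable partition on two processors.
\end{lemma}
\begin{IEEEproof}
Give each processor one task of every pair. Let processor~1 receive the markers of $o$ and of the flags $c_i^{y_i}$, and processor~2 the other markers. Each processor has exactly $\Lambda$ tasks due in every frame. It remains to show that at most $j$ of them are due up to position $j$, for $j<\Lambda$.

\textbf{Case 1}: $j<h+n$. No task is due before position $h$. At most $h$ are due at position $h$, and at most one at each of the positions $h+1,\dots,h+n-1$.

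\textbf{Case 2}: $h+n\le j<\Lambda$. The count can exceed $h+n$ only on processor~1, and only if all clauses fire while $o$ and all $c_i^{y_i}$ are set. Let $z$ be given by the flags of that frame. Every clause then has a supported literal, and every supported literal is true under $(y,z)$. This contradicts the choice of $y$.
\end{IEEEproof}

\begin{theo}\label{th:edf}
For every fixed $m\ge2$, partitioned EDF scheduling of constrained-deadline sporadic tasks is $\Stwo$-complete, even if all execution times are $1$ and all parameters are written in unary.
\end{theo}
\begin{IEEEproof}
Combine Lemmas~\ref{lem:upper}, \ref{lem:sound} and~\ref{lem:compl}. For $m>2$, add $m-2$ tasks $(1,1,1)$, each of which needs a whole processor.
\end{IEEEproof}

\begin{theo}\label{th:edfu}
For every fixed $m\ge2$ and $\bar U>0$, partitioned EDF scheduling of constrained-deadline sporadic tasks of total utilization at most $\bar U$ is $\Stwo$-complete.
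\end{theo}
\begin{IEEEproof}
Let $\tau$ be an instance from Theorem~\ref{th:edf}, so that $U(\tau)=m$. Let $P$ be the least common multiple of its periods. Fix a rational $0<\alpha\le\min\{1/4,\bar U/(2m)\}$. Take the least $L$ with $2^L>P$ and the least $b\ge L/\alpha$ with $b\equiv2\pmod P$.

Multiply the execution times of $\tau$ by $\alpha$, and add $m$ copies of $B_L$ with execution times multiplied by $1-\alpha$. The new instance has polynomial size and utilization at most $2\alpha m\le\bar U$.

Two copies of the same boosting task cannot share a processor, because
\[
2(1-\alpha)(b-1)^i\ge2(1-\alpha)^2b^i>b^i.
\]
So each processor holds one copy of $B_L$. If it also holds the scaled version of $\tau'\subseteq\tau$, condition (\ref{eq:dbf}) becomes
\begin{equation}\label{eq:mix}
(1-\alpha)\slk_L(t)+\alpha\big(t-\dbf(\tau',t)\big)\ge0.
\end{equation}
By Lemma~\ref{lem:boost}, this holds whenever $\tau'$ is schedulable.

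Conversely, take an unschedulable partition of $\tau$. Then some part $\tau'$ has $U(\tau')\ge1$ and $\dbf(\tau',k)>k$ for an integer $k\in[1,P]$. Indeed, if a part has utilization above $1$, take $k=P$. Otherwise all parts have utilization $1$, and (\ref{eq:per}) moves any violation into $[1,P]$. Since $\hat k\ge k$ and $\hat k\equiv k\pmod P$, equation (\ref{eq:per}) gives $\dbf(\tau',\hat k)>\hat k$. As $\slk_L(\hat k)=0$, condition (\ref{eq:mix}) fails at $\hat k$.
\end{IEEEproof}

\section{Encoding Formulas by Interference}\label{sec:probe}

Both fixed-priority results reduce from deciding
\begin{equation}\label{eq:qbf}
\exists y'\in\{0,1\}^n\ \forall z'\ \exists w':\ \varphi(y',z',w')
\end{equation}
for a Boolean formula $\varphi$, which is $\Sthree$-complete \cite{Sto76,Wra76}. The partition will choose $y'$, the index of a job will choose $z'$, and its completion time will choose $w'$.

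This section builds the part common to both reductions. Lemma~\ref{lem:poly} turns the formula into a cubic polynomial, whose terms are then represented by short tasks called \emph{probes}. Lemma~\ref{lem:split} controls how the probes can be partitioned, and Lemma~\ref{lem:probe} shows that their interference evaluates the polynomial.

A \emph{term} $(s,X)$ consists of a sign $s=\pm1$ and a set $X$ of at most three Boolean variables. Its value is $s\prod_{v\in X}v$.

\begin{lemma}\label{lem:poly}
From (\ref{eq:qbf}) one can compute in polynomial time disjoint variable sets $Z$ and $W$, variables $c_i^0,c_i^1\in W$ for $0\le i\le n$, and a nonempty list of terms with sum $V$, such that the following holds. For $y\in\{0,1\}^{n+1}$ put
\[
V_y(z,w)=V(z,w)+\sum_{i=0}^n c_i^{1-y_i},
\]
where $z$ and $w$ are assignments to $Z$ and $W$. Call $z$ \emph{solvable} for $y$ if $V_y(z,w)=0$ for some $w$. Call $y$ \emph{good} if every $z$ is solvable for it. Then:
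\begin{enumerate}
\item $V_y$ takes nonnegative integer values;
\item the all-ones assignment $z$ is solvable for every $y$;
\item $y$ is good if and only if its complement is good;
\item a good $y$ exists if and only if (\ref{eq:qbf}) is true.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Let $Z$ consist of the variables of $z'$ and a new variable $z_0$. Consider the formula
\[
\bigwedge_{i=0}^n(c_i^0\ne c_i^1)\ \wedge\ \big(z_0\vee\varphi(c_1^1\oplus c_0^1,\dots,c_n^1\oplus c_0^1,z',w')\big).
\]
Convert it to 3-CNF with auxiliary existential variables in the usual way, and let $W$ contain all variables outside $Z$. Let $V$ be the number of falsified clauses. Each clause contributes a product of at most three factors $v$ or $1-v$, which expands into at most eight terms.

At a zero of $V_y$ we must have $c_i^1=y_i$ for all $i$. Hence $z$ is solvable for $y$ exactly when $z_0=1$ or $\varphi(y_1\oplus y_0,\dots,y_n\oplus y_0,z',\cdot)$ is satisfiable. All four claims follow.
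\end{IEEEproof}

Let $K$ be the number of terms of $V$ plus $n+1$, so that every $V_y$ has $K$ terms. Give the variables distinct primes $\pi_v\ge5$, as small as possible. Let $\pi_*$ be the largest of them, and let $\Pi=\prod_{v\in W}\pi_v$. An integer $q$ defines an assignment $z(q)$ to $Z$, in which $v$ is true if and only if $\pi_v\mid q$. Likewise, an integer $k$ defines an assignment $w(k)$ to $W$. By the CRT every assignment arises in this way, and $w(k)$ depends only on $k$ modulo $\Pi$.

Each term used below receives a \emph{gadget} of two probes. The gadgets are grouped into \emph{bundles}.
\begin{itemize}
\item The bundles $A^0$ and $A^1$ each contain a gadget for every term of $V$.
\item For $0\le i\le n$ and $\beta\in\{0,1\}$, the bundle $C_i^\beta$ is a gadget for the term $(+1,\{c_i^{1-\beta}\})$.
\end{itemize}
We call $A^0,A^1$ \emph{opposite}, and likewise $C_i^0,C_i^1$. Two probes in opposite bundles form a \emph{rival pair}. Number the rival pairs $1,\dots,G$.

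The construction has two parameters, to be fixed later: a constant integer $\omega\ge1$, and a positive integer $N$ divisible by $1/\epsilon$. Here
\begin{align*}
M&=100K, & \epsilon&=\frac1{20\,\omega M^2K\pi_*^3},\\
\eta&=\frac1{2^{G+2}N}, & T&=\frac{MN\Pi}{\eta}.
\end{align*}
For a term $(s,X)$, put
\[
\gamma_X=\sum_{v\in X\cap W}\frac1{\pi_v}+\sum_{v\in X\cap Z}\frac1{\pi_vT}.
\]
The two probes of its gadget have implicit deadlines and periods $1/f^+$ and $1/f^-$, where
\begin{equation}\label{eq:freq}
f^\pm=M\pm\gamma_X+\frac{5Ms}{T}.
\end{equation}
Finally, the execution time $e_j$ of probe $j$ is chosen so that its utilization is
\[
M\epsilon+\eta\sum_{g:\ j\text{ is in pair }g}2^g.
\]
All these numbers have polynomially many bits if $N$ does.

Since $\frac15+\frac17+\frac1{11}<\frac12$, we have $|f^\pm-M|<1$. In particular, all probes have period less than $1$. Since $\eta\sum_g2^g<1/(2N)<\epsilon$, the utilization of a probe lies in $[M\epsilon,(M+1)\epsilon]$. Therefore
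\begin{equation}\label{eq:exec}
|e_j-\epsilon|\le3\epsilon/M.
\end{equation}

A split of the probes between two processors is \emph{canonical} if it separates every rival pair. Equivalently, bundles stay whole and opposite bundles are on different processors. A processor holding the bundles $C_i^{y_i}$ then \emph{realizes} $y$: its probes are gadgets for the $K$ terms of $V_y$. The other processor realizes the complement of $y$. Each has $2K$ probes and one member of every rival pair, so both have the same probe utilization $\sigma$. With $\sigma_0=2KM\epsilon$, it satisfies
\begin{equation}\label{eq:sigma}
0\le\sigma-\sigma_0<\frac1{2N},\qquad\sigma<\frac1{100\,\omega}.
\end{equation}

\begin{lemma}\label{lem:split}
If a split of the probes is not canonical, then the difference between the utilizations of its two parts has distance at least $4\eta$ from every integer multiple of $1/N$.
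\end{lemma}
\begin{IEEEproof}
The difference is an integer multiple of $M\epsilon$, and hence of $1/N$, plus $2\eta\sum_g\chi_g2^g$. Here $\chi_g\in\{-1,0,1\}$, and $\chi_g=0$ exactly when pair $g$ is separated. If some $\chi_g$ is nonzero, then
\[
2\le\Big|\sum_g\chi_g2^g\Big|\le2^{G+1}-2.
\]
So the second summand has absolute value between $4\eta$ and $1/N-4\eta$.
\end{IEEEproof}

Consider a processor that realizes $y$. If its probes are released periodically from time $0$, their work released in $[0,t)$ is
\begin{equation}\label{eq:E}
\sum_j\lceil t/p_j\rceil e_j=\sigma t+E(t),\quad E(t):=\sum_je_j\fr{-t/p_j}.
\end{equation}
Each probe adds a sawtooth to $E\ge0$. At integer times, the two sawteeth of a gadget have almost opposite phases and add up to about $1$. The exception occurs when both are near their jumps. The last summand of (\ref{eq:freq}) then pushes them to the same side, so that they add up to about $0$ or $2$, according to the sign of the term.

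\begin{lemma}\label{lem:probe}
Let a processor realize $y$, and let $q\ge0$ be an integer.
\begin{enumerate}
\item Let $t=(q+\xi)T$, $k=\lceil\xi T\rceil$ and $\Delta=k-\xi T$. If $0<\xi\le2K\epsilon$ and $\Delta\le4\xi$, then
\[
\big|E(t)-\epsilon\big(K+V_y(z(q),w(k))\big)\big|\le\epsilon/10.
\]
\item If $E(qT)=0$, then $z(q)$ is solvable for $y$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Fix a term $(s,X)$ of $V_y$, and put
\[
\theta=\sum_{v\in X\cap W}\frac{k}{\pi_v}+\sum_{v\in X\cap Z}\frac{q}{\pi_v}.
\]
Let $\mu\in\{0,1\}$ be the value of $\prod_{v\in X}v$ under $(z(q),w(k))$. The primes are distinct, so $\theta$ is an integer exactly when $\mu=1$. Otherwise $\theta$ has distance at least $\pi_*^{-3}$ from every integer.

We have $t=qT+k-\Delta$ and $\Pi\mid T$. Substituting into (\ref{eq:freq}) gives
\begin{equation}\label{eq:phase}
f^\pm t\equiv\pm\theta+5Ms\xi+\delta^\pm\pmod1,
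\end{equation}
where
\[
\delta^\pm=-M\Delta\pm\Big(\sum_{v\in X\cap Z}\frac{\xi}{\pi_v}-\sum_{v\in X\cap W}\frac{\Delta}{\pi_v}\Big).
\]
Under the hypotheses of the first claim,
\[
|\delta^\pm|\le M\Delta+(\xi+\Delta)/2<5M\xi.
\]
Hence $f^\pm t\equiv\pm\theta+s\lambda^\pm\pmod 1$, with
\[
0<\lambda^\pm<10M\xi\le\frac1{M\pi_*^3}.
\]

\textbf{Case 1}: $\mu=0$. Then $\fr{-f^\pm t}=\fr{\mp\theta}-s\lambda^\pm$, and $\fr{\theta}+\fr{-\theta}=1$.

\textbf{Case 2}: $\mu=1$. Then $\fr{-f^\pm t}$ equals $1-\lambda^\pm$ if $s=1$, and $\lambda^\pm$ if $s=-1$.

In both cases,
\[
\fr{-f^+t}+\fr{-f^-t}=1+s\mu-s(\lambda^++\lambda^-).
\]
Summing over the $K$ terms gives $K+V_y$, up to an error of $2K/M$. By (\ref{eq:exec}), replacing every $e_j$ by $\epsilon$ changes $E(t)$ by at most $6K\epsilon/M$. The total error is at most $8K\epsilon/M<\epsilon/10$.

For the second claim, use (\ref{eq:phase}) with $\xi=k=\Delta=0$. If $E(qT)=0$, then $\theta$ is an integer for every term. So every variable of $Z$ that occurs in $V_y$ is true in $z(q)$. Then $V_y(z(q),\cdot)$ is the same function as for the all-ones assignment, which is solvable.
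\end{IEEEproof}

\section{Fixed Priorities for Sporadic Tasks}\label{sec:spor}

We now add two tasks per processor. A \emph{clock task} uses almost all remaining capacity and makes completion possible only near integer times. A \emph{long task} has its $q$th job meet its deadline exactly when $z(q)$ is solvable.

Fix a rational $\nu\in(0,1)$. Take $\omega\ge1/\nu$ and $N=1/\epsilon$, and put $\xi^*=\epsilon(2K+1)/4$. Note that $\xi^*\le K\epsilon$ and $6K\epsilon\le\nu$. The instance consists of the probes and two copies of each of
\begin{align*}
\text{the clock task}&\quad(1-\sigma-2/T,\ 1+\nu,\ 1),\\
\text{the long task}&\quad(2,\ (1+\xi^*)T,\ T).
\end{align*}
Its total utilization is exactly $2$, and every task satisfies $p_i\le d_i\le(1+\nu)p_i$.

\begin{lemma}\label{lem:force1}
In any partition on two processors that is schedulable under some priorities, the split of the probes is canonical. Moreover, each processor holds one clock task and one long task, and the long task has the lowest priority.
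\end{lemma}
\begin{IEEEproof}
Both processors must have utilization exactly $1$. The clock tasks have utilization above $1/2$, so they are apart. The long tasks have total utilization $4/T$, so the two probe utilizations differ by at most $4/T<4\eta$. By Lemma~\ref{lem:split}, the split is canonical. The probe utilizations are then equal, so the long tasks are apart too.

Probes and clock tasks have deadlines less than $2$. Any of them placed below a long task would fail (\ref{eq:fp}) for $q=1$.
\end{IEEEproof}

\begin{lemma}\label{lem:test1}
Let a processor realize $y$ and hold one clock task and one long task. Under rate-monotonic priorities, the probes and the clock task meet all deadlines. Whenever the long task has the lowest priority, it meets all deadlines if and only if $y$ is good.
\end{lemma}
\begin{IEEEproof}
Under rate-monotonic priorities the probes come first, and they are schedulable because $\sigma<\ln2$. Their execution times sum to at most $3K\epsilon\le\nu/2$. For job $q$ of the clock task and $t=q+\nu$, the left side of (\ref{eq:fp}) is at most
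\[
q(1-\sigma)+\sigma(q+\nu)+\nu/2\le t.
\]

Now consider job $q\ge1$ of the long task. Write $t=(q+\xi)T$ and $\Delta=\fr{-t}=\lceil\xi T\rceil-\xi T$. Let $u=1-\sigma-2/T>1/2$. By (\ref{eq:E}), the work of higher priority in (\ref{eq:fp}) is
\[
(1-2/T)\,t+E(t)+u\Delta.
\]
So the test asks for some $\xi\le\xi^*$ with
\begin{equation}\label{eq:test}
E(t)+u\Delta\le2\xi.
\end{equation}
We show that such a $\xi$ exists exactly when $z(q)$ is solvable. This suffices, since every assignment to $Z$ is $z(q)$ for some $q\ge1$.

Suppose $V_y(z(q),w)=0$. The numbers $k$ with
\[
\epsilon(K+\tfrac14)\le2k/T\le\epsilon(K+\tfrac12)
\]
form an interval of length $\epsilon T/8\ge\Pi$. It contains an integer $k$ with $w(k)=w$. Take $\xi=k/T\le\xi^*$. Then $\Delta=0$, and Lemma~\ref{lem:probe} gives $E(t)\le\epsilon(K+\frac1{10})\le2\xi$.

Conversely, suppose (\ref{eq:test}) holds with $\xi\le\xi^*$. Its left side is nonnegative, so $\xi\ge0$.

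\textbf{Case 1}: $\xi=0$. Then $E(qT)=0$, and $z(q)$ is solvable by the second claim of Lemma~\ref{lem:probe}.

\textbf{Case 2}: $\xi>0$. Then $\Delta\le2\xi/u\le4\xi$, so the first claim applies with $k=\lceil\xi T\rceil$. It gives
\[
\epsilon\big(K+V_y(z(q),w(k))-\tfrac1{10}\big)\le E(t)\le\epsilon(K+\tfrac12).
\]
Since $V_y$ takes nonnegative integer values, $V_y(z(q),w(k))=0$.
\end{IEEEproof}

\begin{theo}\label{th:spor}
For every fixed $m\ge2$ and $\nu>0$, partitioned FP scheduling of sporadic tasks with $p_i\le d_i\le(1+\nu)p_i$ is $\Sthree$-complete.
\end{theo}
\begin{IEEEproof}
Membership is Lemma~\ref{lem:upper}. We may assume that $\nu<1$ is rational. If (\ref{eq:qbf}) is true, then some $y$ and its complement are both good by Lemma~\ref{lem:poly}. By Lemma~\ref{lem:test1}, the corresponding partition is schedulable under rate-monotonic priorities. Conversely, if some partition is schedulable under some priorities, Lemmas~\ref{lem:force1} and~\ref{lem:test1} give a good $y$. For $m>2$, add $m-2$ tasks $(1,1,1)$.
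\end{IEEEproof}

\section{Fixed Priorities for Tasks with Offsets}\label{sec:off}

The clock task above needs a deadline beyond its period. With offsets, it can be replaced by boosting tasks running backwards from each deadline of the long task. Lemma~\ref{lem:force2} again fixes the shape of the partition. Lemma~\ref{lem:phi} estimates the time left for the long task.

Take the least $L$ with $2^L\ge\Pi$, and the least $b\ge10\omega L$ with $b\equiv2\pmod\Pi$. Put
\[
N=10\,b^L/\epsilon,\qquad R=2K\epsilon T,\qquad a_q=qT+R.
\]
Both $T$ and $R$ are multiples of $b^L$, and $R\ge2b^L$. Let $\ell\ge1$ be a constant power of two, and let
\[
U_0=\sigma+(1-\sigma_0)U(B_L)\le0.11/\omega.
\]
The instance consists of the probes, with offset $0$, and two copies of each of the following tasks.
\begin{itemize}
\item For $0\le i<L$, \emph{booster} $i$ has execution time $(1-\sigma_0)(b-1)^i$, period and deadline $b^{i+1}$, and offset $b^{i+1}-b^i$.
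\item The \emph{long task} has execution time $e^*=(1-U_0)T-\epsilon/2$, deadline $T$, period $\ell T$ and offset $R$.
\end{itemize}
Thus the jobs of the long task have the windows $[a_q,a_{q+1}]$ with $\ell\mid q$. The probes and boosters have total utilization $2U_0$.

\begin{lemma}\label{lem:force2}
In any partition on two processors that is schedulable under some priorities, the split of the probes is canonical. Moreover, each processor holds one copy of every booster and one long task, and the long task has the lowest priority.
\end{lemma}
\begin{IEEEproof}
The long tasks have the same windows and $e^*>T/2$, so they are apart. All other periods are at most $b^L$, and $e^*>2b^L$. A task placed below a long task would therefore go through a whole period without service.

Let $U'$ be the utilization of the probes and boosters on one processor. Each such task has at least $T/p_j-2$ whole periods inside $[R,R+T]$, and their execution times sum to at most $b^L$. Hence $e^*+U'T-2b^L\le T$, which gives
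\[
U'\le U_0+\frac{\epsilon/2+2b^L}{T}\le U_0+\frac\eta2.
\]
This holds on both processors, so their values of $U'$ differ by at most $\eta$.

Every booster has a utilization that is a multiple of $1/N$. By Lemma~\ref{lem:split}, the split of the probes is canonical, and so their utilizations cancel. The booster utilizations then differ by a multiple of $1/N$ of size at most $\eta<1/N$. They are therefore equal, that is,
\[
\sum_{i=0}^{L-1}\chi_i(b-1)^ib^{L-1-i}=0.
\]
Here $\chi_i\in\{-1,0,1\}$, and $\chi_i=0$ exactly when the copies of booster $i$ are apart. If $i$ were the largest index with $\chi_i\ne0$, dividing by $b^{L-1-i}$ would give $b\mid(b-1)^i$, which is impossible.
\end{IEEEproof}

Now fix a processor that realizes $y$ and holds one copy of every booster. Let $S(x)$ be the work that its probes and boosters release in $[0,x)$. The time in $[0,t]$ that they leave unused is
\[
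I(t)=\max_{0\le x\le t}\big(x-S(x)\big).
\]
Indeed, every $x$ gives a lower bound, and equality holds at the last $x\le t$ at which all earlier work is complete.

As $a_q$ is a multiple of $b^L$, the boosters release $(U_0-\sigma)a_q$ units of work in $[0,a_q)$. Booster $i$ is released at distances $b^i,b^i+b^{i+1},\dots$ before $a_q$. So the boosters release $(1-\sigma_0)\dbf(B_L,r)$ units in $[a_q-r,a_q)$. Substituting $x=a_q-r$ and using (\ref{eq:E}), we obtain
\begin{equation}\label{eq:idle}
I(a_q)=(1-U_0)a_q-\Phi_q,\qquad\Phi_q=\min_{0\le r\le a_q}H_q(r),
\end{equation}
where
\[
H_q(r)=E(a_q-r)+(1-\sigma)r-(1-\sigma_0)\dbf(B_L,r).
\]

\begin{lemma}\label{lem:phi}
Let $q\ge0$. If $z(q)$ is solvable for $y$, then $K-0.15\le\Phi_q/\epsilon\le K+0.1$. Otherwise $\Phi_q/\epsilon\ge K+0.85$.
\end{lemma}
\begin{IEEEproof}
We can rewrite $H_q$ as
\[
H_q(r)=E(a_q-r)+(1-\sigma_0)\slk_L(r)-(\sigma-\sigma_0)r.
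\]
For $r<b^L$, the last product lies in $[0,\epsilon/20]$ by (\ref{eq:sigma}). For such $r$, the time $t=a_q-r$ has, in the notation of Lemma~\ref{lem:probe},
\[
K\epsilon\le\xi\le2K\epsilon,\qquad k=R-\lfloor r\rfloor,\qquad\Delta=\fr{r}.
\]

For the upper bound, let $V_y(z(q),w)=0$. Choose $0\le j<\Pi$ with $w(R-j)=w$, and take $r=\hat\jmath$. Then $r\equiv j\pmod\Pi$, $\Delta=0$ and $\slk_L(r)=0$. Lemma~\ref{lem:probe} gives $H_q(r)\le\epsilon(K+0.1)$.

For the lower bounds, let $\zeta=0$ if $z(q)$ is solvable, and $\zeta=1$ otherwise. We show that $H_q(r)\ge\epsilon(K+\zeta-0.15)$ for every $r$.

\textbf{Case 1}: $r\ge b^L$. By (\ref{eq:per}), $\dbf(B_L,r)\le2rU(B_L)\le r/5$. Hence $H_q(r)\ge r/2>\epsilon(K+1)$.

\textbf{Case 2}: $r<b^L$ and $\fr{r}>4K\epsilon$. By Lemma~\ref{lem:boost}, $(1-\sigma_0)\slk_L(r)>2K\epsilon\ge\epsilon(K+1)$. Hence $H_q(r)\ge\epsilon(K+0.95)$.

\textbf{Case 3}: $r<b^L$ and $\fr{r}\le4K\epsilon$. Then $\Delta\le4\xi$, and Lemma~\ref{lem:probe} gives $E(a_q-r)\ge\epsilon(K+\zeta-0.1)$. The claim follows because $\slk_L(r)\ge0$.
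\end{IEEEproof}

\begin{theo}\label{th:off}
For every fixed $m\ge2$, partitioned FP scheduling of periodic tasks with offsets is $\Sthree$-complete in each of the following cases:
\begin{enumerate}
\item deadlines are implicit;
\item deadlines are constrained and the total utilization is at most $\bar U$, for any fixed $\bar U>0$.
\end{enumerate}
\end{theo}
\begin{IEEEproof}
Membership is Lemma~\ref{lem:upper}. Let $m=2$. By Lemma~\ref{lem:force2}, only partitions of the shape described there can be schedulable. On each processor of such a partition, the probes and boosters meet all deadlines under rate-monotonic priorities, because $U_0<\ln2$.

The long task has the lowest priority. So it meets all deadlines if and only if $I(a_{q+1})-I(a_q)\ge e^*$ whenever $\ell\mid q$. By (\ref{eq:idle}), this says that
\begin{equation}\label{eq:jump}
\Phi_{q+1}-\Phi_q\le\epsilon/2\qquad\text{whenever }\ell\mid q.
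\end{equation}

If the processor realizes a good $y$, Lemma~\ref{lem:phi} bounds every such difference by $\epsilon/4$.

Suppose instead that $y$ is not good. The assignment $z(0)$ is all ones and hence solvable. So there is $q$ such that $z(q)$ is solvable and $z(q+1)$ is not. Both assignments depend only on $q$ modulo a product of odd primes, so we may take $q$ to be a multiple of $\ell$. Lemma~\ref{lem:phi} then gives $\Phi_{q+1}-\Phi_q\ge3\epsilon/4$, and (\ref{eq:jump}) fails.

By Lemma~\ref{lem:poly}, a schedulable partition therefore exists exactly when (\ref{eq:qbf}) is true. In that case rate-monotonic priorities suffice.

For $m>2$, add $m-2$ tasks $(T,T,\ell T)$ with offset $R$. Each of them fills the window $[R,R+T]$. Every other task has a whole job inside this window, so each added task needs its own processor.

Taking $\omega=\ell=1$ gives the first case. For the second, take $\ell\ge\omega\ge(m+1)/\bar U$. The total utilization is then at most $2U_0+m/\ell\le\bar U$.
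\end{IEEEproof}

\section{Conclusion and Future Work}\label{sec:con}

We have shown that partitioning on two or more identical processors is $\Stwo$-complete for constrained-deadline sporadic tasks under EDF. Under fixed priorities it is $\Sthree$-complete, as soon as tasks have offsets or deadlines slightly beyond their periods. Together with known results, this determines the complexity of every model in Table~\ref{tab}.

The fixed-priority results rest on a single gadget, in which two tasks with almost equal periods evaluate a monomial. Some of its variables are read from the index of a job and the others from its completion time. A separate perturbation of the utilizations decides which tasks can share a processor. Either device may be useful for other design problems that contain a schedulability test.

Our results have two limitations. The fixed-priority reductions use exponentially large numbers, so they do not show hardness in the strong sense. Also, Theorem~\ref{th:spor} and the implicit-deadline case of Theorem~\ref{th:off} load the processors fully or almost fully.

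This leaves two questions. Does $\Sthree$-hardness persist with unary parameters? And does it persist for arbitrary-deadline sporadic tasks whose total utilization is bounded by a small constant?

\end{document}
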